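\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\T}{\top}
\newcommand{\veps}{\varepsilon}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\BS}{\eins_{\mc{S}}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\skw}{skew}

\title{Gradient Structures of Assignment Flows\\ on Graphs and Continuous Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

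\begin{document}
\maketitle

\begin{abstract}
Assignment flows are coupled replicator equations that label data on a graph. Savarino and Schn\"orr proved that, for at least three labels and nontrivial data, the assignment flow has no potential with respect to the Fisher-Rao metric. We study this question for all Riemannian metrics and any number of labels. A metric that provides a potential for all data exists if and only if the weight matrix, after merging identical rows, is reversible and has positive eigenvalues. If the metric may depend on the data and all self-weights are at least $1/2$, the criterion is diagonalizability over the reals. The constant $1/2$ is sharp. On continuous domains, we prove that the flow is globally well posed and that its time averages approach the solutions of a variational inequality. These solutions have the optimal regularity $C^{1,1}$ and satisfy a PDE that had been derived only formally.
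\end{abstract}

\tableofcontents

\section{Introduction}

The assignment flow \cite{APSS} selects one of $c$ labels at each vertex of a graph by integrating a smooth ODE on a product of probability simplices. The data enter through their distances to prototypes, and the spatial context through a stochastic matrix $\Omega$ of weights. Since these weights are often learned, it matters which of them lead to dynamics driven by an objective function. A gradient flow cannot have cycles, and its metric indicates the space in which the flow should be analyzed.

Savarino and Schn\"orr \cite{SS} examined this question for the Fisher-Rao metric. They proved that no potential exists if $c\geq 3$ and the data are nontrivial, whereas a derived process, the \textit{$S$-flow}, has a potential if $\Omega$ is symmetric. Zern, Zeilmann and Schn\"orr \cite{ZZS} treated the $S$-flow for reversible weights and proved convergence to labelings. Descriptions of assignment flows by an action functional and by a nonlocal graph PDE were given in \cite{SAS} and \cite{SBS}, respectively. To our knowledge, it has not been determined when the assignment flow itself is a gradient flow for some \textit{other} metric. The general results \cite{BCF,BM} construct a metric from a given Lyapunov function. They do not tell whether such a function exists, or whether one metric can serve a whole family of vector fields.

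The second part of \cite{SS} replaces the graph by a planar domain and proves that the resulting nonconvex energy has minimizers. Their PDE is derived there formally, under a regularity assumption that was expected to fail, and the evolution equation is not analyzed. Existence is also left open for the related sigma flow \cite{CBPAS}.

\vspace{0.25cm}
\textbf{Contribution and Organization.} Section \ref{sec:prelim} fixes the setting. In Section \ref{sec:graph} we prove the following, for every $c\geq2$.
\begin{itemize}
\item As soon as the graph has an edge, there is no \textit{Fisher-Rao} potential, whatever the data (Theorem \ref{thm:FR}).
\item Our main result, Theorem \ref{thm:main}, covers all weights and \textit{all data-independent metrics}. If $\Omega$, after merging identical rows, is reversible with positive eigenvalues, then a flat metric provides a potential for all data. Otherwise every metric fails for almost all data. Uniform weights on image grids belong to the second case.
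\item For fixed data, a gradient structure in which different vertices are \textit{orthogonal} exists exactly for reversible weights (Theorem \ref{thm:block}).
\item For fixed data and \textit{unrestricted} metrics, $\Omega$ has to be diagonalizable over $\R$. This is sufficient if $\omega_{ii}\geq 1/2$ for all $i$ (Theorem \ref{thm:any}), and no smaller constant will do (Theorem \ref{thm:sharp}).
\end{itemize}
Section \ref{sec:cont} concerns domains of any dimension. We show that all minimizers are of class $C^{1,1}$ and solve the PDE proposed in \cite{SS} (Theorem \ref{thm:reg}). The flat metric of Theorem \ref{thm:main} suggests an $H^{-1}$ setting for the continuous-domain flow, in which we prove well-posedness (Theorem \ref{thm:wp}) and study the long-time behavior (Theorem \ref{thm:long}). Section \ref{sec:conclusion} states what remains open.

\section{Preliminaries}\label{sec:prelim}

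\subsection{Basic Notation}

Vertices are indexed by $[n]=\{1,\dotsc,n\}$ and labels by $[c]$, where $c\geq2$. We write $e_j$ for the unit vectors, $\eins$ for the vector of ones, and $\la\cdot,\cdot\ra$, $\|\cdot\|$ for the Euclidean inner product and norm. Let $\Delta_c$ be the probability simplex, $\mc S$ its relative interior and $\BS=\frac1c\eins$ its barycenter. The orthogonal projection onto $T_0=\{v\in\R^c\colon\la\eins,v\ra=0\}$ is $\Pi_0$, and $\KL(q\|p)=\la q,\log q-\log p\ra$.

For $p\in\Delta_c$ set $R_p=\Diag(p)-pp^\T$, regarded as an operator on $T_0$ when appropriate. The number $\la v,R_pv\ra$ is the variance of $v$ under $p$. Hence $0\leq R_p\leq I$, and $R_p$ is positive definite on $T_0$ if $p\in\mc S$. Define
\begin{equation}
\phi(u)=\log\la\eins,e^u\ra,\qquad \sigma(u)=\frac{e^u}{\la\eins,e^u\ra},\qquad s(u)=\sigma(u)-\BS .
\end{equation}
The map $\sigma\colon T_0\to\mc S$ is a diffeomorphism with inverse $\Pi_0\log$. On $T_0$ we have
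\begin{equation}\label{eq:basic}
\nabla\phi=s,\qquad ds(u)=R_{\sigma(u)},\qquad ds(0)=\tfrac1cI,\qquad \phi(u)=\KL(\BS\|\sigma(u))+\log c .
\end{equation}
Integrating $ds$ along a segment shows that
\begin{equation}\label{eq:coco}
\la\sigma(u)-\sigma(u'),u-u'\ra\geq\|\sigma(u)-\sigma(u')\|^2,\qquad u,u'\in T_0 .
\end{equation}

Let $\mc T_0\subset\R^{n\times c}$ be the space of matrices with rows in $T_0$. All maps above act on matrices row by row. For $z\in\R^n$ and $v\in T_0$ we write $z\otimes v=zv^\T\in\mc T_0$, and $H\otimes M$ is the operator $z\otimes v\mapsto Hz\otimes Mv$.

\subsection{Assignment Manifold and Flow}

Fix an undirected graph on $[n]$, and let $\mc N_i$ consist of $i$ and its neighbors. A \textit{weight matrix} $\Omega=(\omega_{ij})$ is a row-stochastic matrix with $\omega_{ij}>0$ exactly for $j\in\mc N_i$. A stochastic matrix is \textit{reversible} if there is a vector $\pi>0$ with $\pi_i\omega_{ij}=\pi_j\omega_{ji}$ for all $i,j$.

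Given a distance matrix $D_{\mc F}\in\R^{n\times c}$ and a scale $\rho>0$, the \textit{assignment flow} on $\mc W=\mc S^n$ is
\begin{equation}
\dot W=R_WS(W),\qquad S(W)=\sigma\big(\Omega(\Pi_0\log W-B)\big),\qquad B=\tfrac1\rho\Pi_0D_{\mc F}.
\end{equation}
This form of the similarity map $S$ is \cite[Lemma 3.2]{SS}. We call $B\in\mc T_0$ the \textit{data}. In the global chart $V=\Pi_0\log W\in\mc T_0$, the flow reads
\begin{equation}\label{eq:AF}
\dot V=X_B(V):=s(U),\qquad U=\Omega Y,\qquad Y=V-B .
\end{equation}
Consequently
\begin{equation}\label{eq:U}
\dot U=\Omega s(U),
\end{equation}
which is the $S$-flow $\dot S=R_S\Omega S$ for $S=\sigma(U)$. If $W(0)$ is the barycenter, then $W(t)=\sigma(\int_0^tS)$.

\subsection{Metrics and Potentials}

A \textit{metric} is a smooth map $V\mapsto G(V)$ into the symmetric positive definite operators on $\mc T_0$. Since $dW=R_W\,dV$, the Fisher-Rao metric is block diagonal with blocks $R_{W_i}$. We call $X_B$ a \textit{$G$-gradient} if $GX_B=-\nabla J$ on $\mc T_0$ for some potential $J$. By the Poincar\'e lemma, this holds if and only if
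\begin{equation}\label{eq:closed}
d(GX_B)(V)\ \text{ is symmetric for every } V\in\mc T_0 .
\end{equation}
Since $X_B(B)=0$, condition \eqref{eq:closed} at $V=B$ says that
\begin{equation}\label{eq:lin}
G(B)(\Omega\otimes I)\ \text{ is symmetric.}
\end{equation}

\section{Gradient Structures of the Assignment Flow}\label{sec:graph}

We first complete the picture for the Fisher-Rao metric (Section \ref{sec:FR}). Then we admit all metrics that do not depend on the data (Section \ref{sec:indep}), and finally those that do (Sections \ref{sec:dep} and \ref{sec:sharp}).

\subsection{The Fisher-Rao Metric}\label{sec:FR}

Theorem 3.4 of \cite{SS} states that $X_B$ is not a Fisher-Rao gradient if $c\geq3$ and $B\neq0$. Both hypotheses matter only for graphs without edges.

\begin{theorem}\label{thm:FR}
$X_B$ is a Fisher-Rao gradient if and only if the graph has no edge and, in addition, $c=2$ or $B=0$.
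\end{theorem}
\begin{proof}
Suppose that $ij$ is an edge and that \eqref{eq:closed} holds. The $i$-th row of $GX_B$ is $R_{W_i}s(U_i)$. Comparing the blocks $(i,j)$ and $(j,i)$ of its differential gives
\[
\omega_{ij}R_{W_i}R_{S_i}=\omega_{ji}R_{S_j}R_{W_j}\quad\text{on }T_0 .
\]
Each principal minor of order $c-1$ of the matrix $R_p$ equals $\prod_kp_k$. Therefore the determinant of $R_{\sigma(u)}$ on $T_0$ is $c\prod_k\sigma_k(u)=c\,e^{-c\phi(u)}$ for $u\in T_0$. Taking determinants, we find that
\[
\phi(V_i)+\phi(U_i)-\phi(V_j)-\phi(U_j)
\]
is constant. Insert $V=B+t\,e_i\otimes(e_1-e_2)$, divide by $t$ and let $t\to\infty$. The result is $1+\omega_{ii}-\omega_{ji}=0$, which is impossible.

If there is no edge, then $\Omega=I$ and the vertices decouple. For $c=2$ each factor is one-dimensional, so a potential exists. For $B=0$ the flow is $\dot W=R_WW$, with potential $-\frac12\|W\|^2$. The remaining case is the theorem of \cite{SS} quoted above.
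\end{proof}

\subsection{Data-Independent Metrics}\label{sec:indep}

The Fisher-Rao metric is chosen before the data are known. We now ask whether any metric with this property provides potentials.

Let $w_1,\dotsc,w_m\in\R^n$ be the \textit{distinct} rows of $\Omega$, and let $\eins_a\in\{0,1\}^n$ indicate the vertices whose row is $w_a$. The \textit{merged weight matrix} is the stochastic matrix
\begin{equation}
\widehat\Omega=\big(\la w_a,\eins_b\ra\big)_{a,b\in[m]} .
\end{equation}
It equals $\Omega$ if all rows are distinct. Being distinct probability vectors, the $w_a$ are pairwise linearly independent. This allows us to separate the contributions of different rows by a classical argument for ridge functions, cf.~\cite{DS}.

\begin{lemma}\label{lem:ridge}
Let $F_1,\dotsc,F_m\colon T_0\to\R$ be smooth and bounded. If $\sum_aF_a(Y^\T w_a)=0$ for all $Y\in\mc T_0$, then every $F_a$ is constant.
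\end{lemma}
\begin{proof}
Fix $a\in[m]$ and $v\in T_0$. For each $b\neq a$ choose $z_b\in\R^n$ with $\la z_b,w_b\ra=0$ and $\la z_b,w_a\ra=1$. Differentiating successively in the directions $z_b\otimes v$ removes all terms with $b\neq a$ and leaves $\partial_v^{m-1}F_a=0$. Thus $F_a$ is a bounded polynomial on every line.
\end{proof}

\begin{theorem}\label{thm:main}
For every weight matrix and every $c\geq2$, the following are equivalent.
\begin{enumerate}[(i)]
\item There is a metric $G$ such that $X_B$ is a $G$-gradient for all $B\in\mc T_0$.
\item There is a metric $G$ such that $X_B$ is a $G$-gradient for all $B$ in a set of positive Lebesgue measure.
\item $\widehat\Omega$ is reversible and all its eigenvalues are positive.
\end{enumerate}
In this case $G$ can be chosen constant in the chart $V$. If moreover the graph is connected, $n\geq2$ and the rows of $\Omega$ are distinct, then $G$ is unique up to a constant factor, and metric and potential are
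\begin{equation}\label{eq:flat}
G=\Diag(\pi)\Omega\otimes I,\qquad J(W)=-\sum_{i\in[n]}\pi_i\KL\big(\BS\|S_i(W)\big),
\end{equation}
where $\pi>0$ satisfies $\pi_i\omega_{ij}=\pi_j\omega_{ji}$.
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). Conversely, for fixed $V$, the antisymmetric part $\skw d(GX_B)(V)$ is real analytic in $B$. If it vanishes on a set of positive measure, it vanishes identically. So (ii) implies (i).

Note that (iii) holds if and only if $\Diag(\pi)\widehat\Omega$ is symmetric positive definite for some $\pi>0$. With $u_a=Y^\T w_a$, equation \eqref{eq:AF} gives
\begin{equation}\label{eq:Xsum}
X_B=\sum_{a}\eins_a\otimes s(u_a),\qquad dX_B=\sum_a(\eins_aw_a^\T)\otimes R_{\sigma(u_a)} .
\end{equation}

(i)$\Rightarrow$(iii): Fix $V$. For $v\in T_0$ and symmetric operators $M$ on $T_0$, define the linear maps
\[
L_a(v)=\skw d\big[G(\cdot)(\eins_a\otimes v)\big](V),\qquad
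N_a(M)=\skw\big[G(V)\big((\eins_aw_a^\T)\otimes M\big)\big].
\]
By \eqref{eq:closed} and \eqref{eq:Xsum},
\[
\sum_a\Big(L_a\big(s(u_a)\big)+N_a\big(R_{\sigma(u_a)}\big)\Big)=0 .
\]
As $B$ varies, $Y$ runs through all of $\mc T_0$. Lemma \ref{lem:ridge}, applied to each matrix entry, shows that
\[
p\mapsto L_a(p-\BS)+N_a(R_p)
\]
is constant on $\mc S$, and by continuity on $\Delta_c$. At $p=e_k$ we have $R_p=0$, so the constant equals $L_a(e_k-\BS)$ for every $k$. The vectors $e_k-\BS$ sum to zero and span $T_0$. Hence the constant is zero, and
\begin{equation}\label{eq:LN}
L_a=0,\qquad N_a(R_p)=0\quad\text{for all }p\in\Delta_c .
\end{equation}
For $p=\frac12(e_k+e_l)$ we have $R_p=\frac14(e_k-e_l)(e_k-e_l)^\T$. These $\binom c2$ operators are linearly independent, so they span the symmetric operators on $T_0$. Thus $N_a=0$.

Taking $M=vv^\T$, we see that the rank-one operator
\[
Z\mapsto\la w_a\otimes v,Z\ra\,G(V)(\eins_a\otimes v)
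\]
is symmetric. Therefore $G(V)(\eins_a\otimes v)$ is a multiple of $w_a\otimes v$ for every $v$. A linear map for which every vector is an eigenvector is scalar, so the factor does not depend on $v$:
\begin{equation}\label{eq:Gform}
G(V)(\eins_a\otimes v)=\pi_a(V)\,w_a\otimes v .
\end{equation}
For a unit vector $v$, the Gram matrix of the independent vectors $\eins_a\otimes v$ with respect to $G(V)$ is then $\Diag(\pi(V))\widehat\Omega$. It is symmetric positive definite, and its diagonal shows that $\pi(V)>0$. This proves (iii).

(iii)$\Rightarrow$(i): Let $P,F\in\R^{n\times m}$ have the columns $\eins_a$ and $\pi_aw_a$, respectively. Then $F^\T P=\Diag(\pi)\widehat\Omega$ is symmetric positive definite. The matrix
\[
H=F(F^\T P)^{-1}F^\T+\big(I-P(P^\T P)^{-1}P^\T\big)
\]
satisfies $HP=F$ and is a sum of two positive semidefinite matrices. The kernel of the second is the range of $P$, on which the first is definite. So $G=H\otimes I$ is a metric, and \eqref{eq:Xsum} gives
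\[
GX_B=\sum_a\pi_a\,w_a\otimes s(u_a)=\nabla_V\sum_a\pi_a\phi(u_a).
\]
For $m=n$ this is \eqref{eq:flat}, by \eqref{eq:basic}.

Uniqueness: For $m=n$, equation \eqref{eq:Gform} means that $G(V)=\Diag(\pi(V))\Omega\otimes I$. On a connected graph, symmetry of this operator forces $\pi(V)=\kappa(V)\pi$ with a scalar function $\kappa$. Now $L_a=0$ says that $\nabla\kappa$ is parallel to $w_a\otimes v$ for all $a$ and all $v\ne0$. Using two different indices $a$, we get $\nabla\kappa=0$.
\end{proof}

For the most common weights, the non-existence theorem of \cite{SS} thus extends to all metrics.

\begin{corollary}
Let the graph be connected and not complete, and let $\omega_{ij}=1/|\mc N_i|$ for $j\in\mc N_i$. Then, for every metric $G$, the field $X_B$ fails to be a $G$-gradient for almost all $B$.
\end{corollary}
\begin{proof}
The graph contains an induced path with three vertices. The corresponding principal submatrix of the symmetric matrix $\Diag(|\mc N_i|)\Omega$ has the eigenvalue $1-\sqrt2$. Hence $\Omega$ has a negative eigenvalue. If $P$ has the columns $\eins_a$ and $Z$ has the rows $w_a$, then $\Omega=PZ$ and $\widehat\Omega=ZP$. So both matrices have the same nonzero eigenvalues, and (iii) fails.
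\end{proof}

\subsection{Data-Dependent Metrics}\label{sec:dep}

Now let $B$ be fixed. If $\Omega$ is symmetric and invertible, the Fisher-Rao structure of the $S$-flow from \cite[Prop.~3.8]{SS} can be pulled back under $W\mapsto S(W)$. The resulting metric depends on $B$ and couples the tangent spaces of different vertices. We first show that this coupling and the invertibility are unnecessary, and we identify the exact condition on the weights. Call $G$ \textit{block diagonal} if $(G(V)Z)_i=G_i(V)Z_i$ for all $i$.

\begin{theorem}\label{thm:block}
$X_B$ is a gradient for some block diagonal metric if and only if $\Omega$ is reversible. In this case one can take
\begin{equation}
G_i(V)=\pi_i\Big(\int_0^1R_{\sigma(tU_i)}\,dt\Big)^{-1},\qquad J(V)=-\tfrac12\la Y,\Diag(\pi)\Omega Y\ra .
\end{equation}
\end{theorem}
\begin{proof}
For a block diagonal metric, \eqref{eq:lin} reads $\omega_{ij}G_i(B)=\omega_{ji}G_j(B)$. Taking traces shows that $\Omega$ is reversible. Conversely, $s(u)=\big(\int_0^1R_{\sigma(tu)}dt\big)u$ by \eqref{eq:basic}. Hence $GX_B=\Diag(\pi)U=-\nabla J$, because $\Diag(\pi)\Omega$ is symmetric.
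\end{proof}

We turn to unrestricted metrics. By a \textit{strict Lyapunov function} we mean a smooth function $L$ on the subspace $\Omega\mc T_0$ whose derivative along \eqref{eq:U} satisfies $\dot L(U)>0$ for all $U\neq0$. The next lemma first corrects $L$ near $U=0$ and then builds a metric. Its second step adapts the constructions of \cite{BCF,BM}. We give the details because the equilibria need not be isolated here.

\begin{lemma}\label{lem:glue}
If $\Omega$ is diagonalizable over $\R$ and a strict Lyapunov function $L$ exists, then $X_B$ is a gradient for some metric.
\end{lemma}
\begin{proof}
\textit{The potential.} Let $T^{-1}\Omega T$ be diagonal and set $H=(TT^\T)^{-1}$. Then $H$ is positive definite and $H\Omega$ is symmetric. The function $Q=\frac12\la Y,H\Omega Y\ra$ depends only on $U=\Omega Y$, and $\nabla_VQ=HU$. Moreover
\[
\dot Q=\la HU,s(U)\ra=\tfrac1c\la HU,U\ra+O(\|U\|^3),
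\]
so there is $r>0$ with $\dot Q>0$ for $0<\|U\|\leq3r$.

We may assume that $L(0)=0$. Choose smooth functions $\chi_1,\chi_2$ of $U$ with values in $[0,1]$. Let $\chi_1=1$ for $\|U\|\leq2r$ and $\chi_1=0$ for $\|U\|\geq3r$, and let $\chi_2=0$ for $\|U\|\leq r$ and $\chi_2=1$ for $\|U\|\geq2r$. For $\kappa>0$ put
\[
\Theta_1=\chi_1Q+\kappa\chi_2L .
\]
Then $\dot\Theta_1>0$ for $0<\|U\|\leq r$ and for $\|U\|\geq3r$. On $\{L=0\}$ we have $\dot\Theta_1=\frac{d}{dt}(\chi_1Q)+\kappa\chi_2\dot L$, which is positive for $U\neq0$ once $\kappa$ is large. Hence $\mc K=\{U\neq0\colon\dot\Theta_1\leq0\}$ is compact and disjoint from $\{L=0\}$. Take a smooth nondecreasing $\beta\colon\R\to\R$ that vanishes near $0$ and has a sufficiently large derivative on $L(\mc K)$. Then $\Theta=\Theta_1+\beta(L)$ satisfies $\dot\Theta>0$ for $U\neq0$, and $\Theta=Q$ near $U=0$.

\textit{The metric.} Put $y=\nabla_V\Theta$ and $s=s(U)$. We need a smooth, symmetric positive definite $K$ with $Ky=s$. Then $G=K^{-1}$ and $J=-\Theta$ prove the lemma. For $U\neq0$ we have $\la s,y\ra=\dot\Theta>0$ and may take
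\[
K_1=\frac{ss^\T}{\la s,y\ra}+I-\frac{yy^\T}{\|y\|^2}.
\]
Near $U=0$ we have $y=HU$. In orthonormal coordinates of $\mc T_0$, Taylor's formula gives
\[
s_k=\tfrac1c(H^{-1}y)_k+\sum_{l,q}r_{klq}(y)\,y_ly_q
\]
with smooth coefficients $r_{klq}=r_{kql}$. The matrix $E_{kl}=\sum_q(r_{klq}+r_{lkq}-r_{qkl})y_q$ is symmetric, vanishes at $y=0$ and satisfies $(Ey)_k=\sum_{l,q}r_{klq}y_ly_q$. So $K_0=\frac1cH^{-1}\otimes I+E$ has the required properties for small $U$. A convex combination of $K_0$ and $K_1$, formed with a cutoff function of $U$, yields $K$.
\end{proof}

\begin{theorem}\label{thm:any}
Let $c\geq2$ and $B\in\mc T_0$.
\begin{enumerate}[(a)]
\item If $X_B$ is a gradient for some metric, then $\Omega$ is diagonalizable over $\R$.
\item If $\omega_{ii}\geq\frac12$ for all $i$, then the converse holds as well.
\item If $\Omega$ is invertible, then $X_B$ is a gradient for some metric if and only if $\Omega$ is diagonalizable over $\R$ and a strict Lyapunov function exists.
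\end{enumerate}
\end{theorem}
\begin{proof}
(a): By \eqref{eq:lin}, $\Omega\otimes I$ is self-adjoint for the inner product $G(B)$.

(b): The matrix $P=2\Omega-I$ is stochastic. It is irreducible on each connected component of the graph, so there is $\pi>0$ with $P^\T\pi=\pi$. Let $L(U)=\sum_i\pi_i\phi(U_i)$, the analogue of Volterra's Lyapunov function in population dynamics \cite{HS}. With $x=s(U)$,
\[
\dot L=\la x,\Diag(\pi)\Omega x\ra=\frac14\sum_{i,j}\pi_iP_{ij}\|x_i+x_j\|^2\geq0 .
\]
Suppose that $\dot L=0$ at $U=\Omega Y$. Then $x_i=-x_j$ whenever $P_{ij}>0$. This gives $P^\T\Diag(\pi)x=-\Diag(\pi)x$, that is, $\Omega^\T\Diag(\pi)x=0$. Therefore
\[
\sum_i\pi_i\la s(U_i),U_i\ra=\la\Omega^\T\Diag(\pi)x,Y\ra=0,
\]
and \eqref{eq:coco} forces $U=0$. So Lemma \ref{lem:glue} applies.

(c): If $J$ is a potential, then $L(U)=-J(B+\Omega^{-1}U)$ is a strict Lyapunov function. The rest follows from (a) and Lemma \ref{lem:glue}.
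\end{proof}

\begin{remark}
Part (b) includes weights that are not reversible. On a triangle, take a symmetric $\Omega$ with simple eigenvalues and $\omega_{ii}>\frac12$, and perturb it slightly so that $\omega_{12}\omega_{23}\omega_{31}\neq\omega_{13}\omega_{32}\omega_{21}$.
\end{remark}

\begin{corollary}
The assignment flow is a gradient flow, for a suitable metric, for every weight matrix on a given graph if and only if the graph is a forest.
\end{corollary}
\begin{proof}
On a forest, the equations $\pi_i\omega_{ij}=\pi_j\omega_{ji}$ can be solved edge by edge, so Theorem \ref{thm:block} applies. If there is a cycle, the permutation matrix that rotates it has a nonreal eigenvalue and is a limit of weight matrices. Now use Theorem \ref{thm:any}(a).
\end{proof}

\subsection{Sharpness of the Threshold}\label{sec:sharp}

One might hope that Theorem \ref{thm:any}(b) holds for all weights. It fails as soon as the self-weights may drop below $1/2$, and no other spectral condition can repair it.

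\begin{theorem}\label{thm:sharp}
Let $c\geq2$ and $\theta<\frac12$. On the complete graph with four vertices there is a weight matrix $\Omega$ with $\omega_{ii}>\theta$ and four distinct real eigenvalues, such that $X_B$ is not a gradient for any $B$ and any metric. Moreover, $\Omega$ is similar to a symmetric weight matrix, for which every $X_B$ is a gradient for some metric.
\end{theorem}
\begin{proof}
For small $\veps>0$ let
\[
A=\begin{pmatrix}1&-2\\512&-64\end{pmatrix},\quad
C=I+600\veps\begin{pmatrix}-1&1\\1&-1\end{pmatrix},\quad
\Omega=\frac12\begin{pmatrix}C+\veps A&C-\veps A\\C-\veps A&C+\veps A\end{pmatrix}.
\]
This is a stochastic matrix with positive entries, and $\omega_{ii}\to\frac12$ as $\veps\to0$. Its eigenvalues are those of $C$ and $\veps A$, namely $1$, $1-1200\veps$ and $\frac\veps2(-63\pm\sqrt{129})$. Replacing $A$ by the diagonal matrix of its eigenvalues gives a symmetric weight matrix with the same simple spectrum, to which Theorem \ref{thm:block} applies.

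\textit{Reduction.} For $v=e_1-\BS$ and $u\in\R$ we have
\[
s(uv)=\frac{f(u)}{c-1}\,v,\qquad f(u)=(c-1)\frac{e^u-1}{e^u+c-1}.
\]
The function $f$ maps $\R$ increasingly onto $(-1,c-1)$, with $f(0)=0$. So the subspace $\{u\otimes v\colon u\in\R^4\}$ is invariant under \eqref{eq:U}. After reversing and rescaling time, the flow on it is $\dot u=-\Omega f(u)$. Write $u=(p,q)$ with $p,q\in\R^2$, and set
\[
x=p-q,\qquad y=f(p)+f(q),\qquad z=\tfrac12\big(f(p)-f(q)\big).
\]
Then
\begin{equation}\label{eq:pq}
\dot p=-\tfrac12Cy-\veps Az,\qquad\dot q=-\tfrac12Cy+\veps Az,\qquad\dot x=-2\veps Az .
\end{equation}
The origin is the only equilibrium. It is hyperbolic with a two-dimensional stable manifold, which locally coincides with the invariant plane $\{p=q\}$. Hence no orbit outside this plane converges to the origin. If $X_B$ were a gradient, the limit set of every bounded orbit would consist of equilibria, so the orbit would converge to the origin. It therefore suffices to show that \textit{all forward orbits of \eqref{eq:pq} are bounded}.

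\textit{The region $\|y\|\leq0.1$.} We have $f(p_k)=\frac12y_k+z_k$ and $f(q_k)=\frac12y_k-z_k$. Since $f>-1$, we get $|z_k|\leq1.05$ in this region. If also $|z_k|\leq0.9$, then $f(p_k)$ and $f(q_k)$ lie in $[-0.95,0.95]$. So there is $r=r(c)$ such that
\begin{equation}\label{eq:xz}
\|y\|\leq0.1\ \text{ and }\ |x_k|>r\quad\Longrightarrow\quad|z_k|>0.9 .
\end{equation}
Note that $z_k$ always has the sign of $x_k$.

\textit{An auxiliary function.} Choose a smooth nondecreasing $\xi\colon\R\to\R$ with $\xi'=1$ on $[-r,r]$ and $\xi'=0$ outside $[-2r,2r]$. For $\ell>r$ choose a smooth $\chi\colon\R\to[-1,1]$ with $\chi(t)=\operatorname{sign}t$ for $|t|\geq\ell$ and $|\chi'|\leq2/\ell$. Let $F$ be the primitive of $f$ with $F(0)=0$, let $\pi=(256,1)$, and define
\[
\mc L=\sum_{k=1}^2\pi_k\big(F(p_k)+F(q_k)\big)-100\,\xi(x_1)\chi(x_2).
\]
Then $\mc L\to\infty$ as $\|u\|\to\infty$. Since $\la z,\Diag(\pi)Az\ra=64(4z_1^2-z_2^2)$, equations \eqref{eq:pq} give
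\begin{align*}
\dot{\mc L}&=-\tfrac12\la y,\Diag(\pi)Cy\ra-2\veps\,\Xi,\\
\Xi&=64(4z_1^2-z_2^2)+100\,\xi'(x_1)\chi(x_2)(2z_2-z_1)-100\,\xi(x_1)\chi'(x_2)(Az)_2 .
\end{align*}
As $\xi$ and $z$ are bounded, we can fix $\ell$ so large that the last term of $\Xi$ has modulus at most $1$. The function $\Xi$ is bounded and independent of $\veps$, and $\la y,\Diag(\pi)Cy\ra\geq\frac12\|y\|^2$ for small $\veps$. Thus $\dot{\mc L}<0$ on $\{\|y\|\geq0.1\}$ if $\veps$ is small.

The set $\mc K=\{\|y\|\leq0.1,\ |x_1|\leq2r,\ |x_2|\leq\ell\}$ is compact, because $y_k$ tends to $2(c-1)$ or $-2$ if $p_k$ and $q_k$ tend to $\pm\infty$ together. Consider a point outside $\mc K$ with $\|y\|\leq0.1$. If $\xi'(x_1)\neq0$, then $|x_2|>\ell$, and \eqref{eq:xz} yields
\[
\chi(x_2)(2z_2-z_1)\geq1.8-1.05=0.75 .
\]
So the middle term of $\Xi$ is nonnegative. There are two cases.
\begin{itemize}
\item If $|z_1|>0.9$, then $\Xi\geq64(4\cdot0.9^2-1.05^2)-1>0$.
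\item If $|z_1|\leq0.9$, then $\xi'(x_1)=1$ by \eqref{eq:xz}, and $\Xi\geq-64\cdot1.05^2+75-1>0$.
\end{itemize}
Hence $\dot{\mc L}<0$ outside $\mc K$, and all forward orbits are bounded.
\end{proof}

\section{The Continuous-Domain Problem}\label{sec:cont}

Let $\mc M\subset\R^d$ be open and bounded, with first Dirichlet eigenvalue $\lambda_1$, and let $\alpha>0$. We denote the $L^2$ inner product and norm by $\la\cdot,\cdot\ra_{\mc M}$ and $\|\cdot\|_{\mc M}$. The space $\mc H=H_0^1(\mc M;T_0)$ carries the norm $\|Dh\|_{\mc M}$, and its dual $\mc H'$ the norm $\|\cdot\|_{-1}$. Following \cite{SS}, we replace $\Omega$ by $\Delta+\alpha$ and consider
\begin{equation}
\fa(S,h)=\la DS,Dh\ra_{\mc M}-\alpha\la S,h\ra_{\mc M},\qquad E_\alpha(S)=\fa(S,S).
\end{equation}
For $g\in H^1(\mc M;\R^c)$ with values in $\Delta_c$, let $\mc A_g=\{S\in g+\mc H\colon S\geq0\}$ and
\begin{equation}\label{eq:VI}
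\Sigma_g=\{S\in\mc A_g\colon\fa(S,Q-S)\geq0\ \text{ for all }Q\in\mc A_g\}.
\end{equation}
Every minimizer of $E_\alpha$ on $\mc A_g$ lies in $\Sigma_g$. The existence of minimizers is \cite[Thm.~4.4]{SS}, stated there for $d=2$. In this section, $S_j$ denotes the component of $S$ that belongs to the label $j$.

\subsection{Optimal Regularity and the Stationary PDE}

The equation $R_S(\Delta S+\alpha S)=0$ was obtained in \cite[Sec.~4.4]{SS} under an $H^2$ assumption, and minimizers were expected to be discontinuous. In fact they always have locally bounded second derivatives. The $H^2$ step below is the method of Brezis and Stampacchia \cite{BS}; such regularity is known for related Allen-Cahn systems \cite{BGSS}. The passage to $C^{1,1}$ uses the idea of Savin and Yu \cite{SY} for multiple membranes, that the system decouples below certain scales.

\begin{theorem}\label{thm:reg}
A map $S\in\mc A_g$ belongs to $\Sigma_g$ if and only if $S\in H^2_{\mathrm{loc}}$ and, almost everywhere,
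\begin{equation}\label{eq:PDE}
\Delta S_j+\alpha S_j=\begin{cases}\alpha/N&\text{if }S_j>0,\\0&\text{if }S_j=0,\end{cases}
\qquad N(x)=|\{k\colon S_k(x)>0\}| .
\end{equation}
In this case $R_S(\Delta S+\alpha S)=0$ a.e., $S\in C^{1,1}_{\mathrm{loc}}(\mc M)$, and
\begin{equation}\label{eq:C11}
\|D^2S(x)\|\leq C(c,d)\big(\alpha+\dist(x,\partial\mc M)^{-2}\big)\quad\text{for a.e. }x\in\mc M.
\end{equation}
Minimizers need not be of class $C^2$.
\end{theorem}
\begin{proof}
\textit{The equation.} Let $S\in\Sigma_g$, and let $Q\in g+H_0^1$ solve $Q-\veps\Delta Q=S$. The weak maximum principle gives $Q\geq0$ and $\la\eins,Q\ra=1$, so $Q\in\mc A_g$. By \eqref{eq:VI},
\[
-\veps\|\Delta Q\|_{\mc M}^2=\la DQ,D(Q-S)\ra_{\mc M}\geq\la DS,D(Q-S)\ra_{\mc M}\geq\alpha\veps\la S,\Delta Q\ra_{\mc M}.
\]
Thus $\|\Delta Q\|_{\mc M}\leq\alpha\|S\|_{\mc M}$. Letting $\veps\to0$, we obtain $\Delta S\in L^2$ and $S\in H^2_{\mathrm{loc}}$.

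Put $\nu=\Delta S+\alpha S$. Testing \eqref{eq:VI} with $S+\zeta(e_j-S)$, where $\zeta\in C_c^\infty(\mc M)$ and $0\leq\zeta\leq1$, gives $\nu_j\leq\la\nu,S\ra$ a.e. Hence equality holds wherever $S_j>0$. On $\{S_j=0\}$ we have $\Delta S_j=0$ a.e., so $\nu_j=0$ there. Since $\sum_j\nu_j=\alpha$, this proves \eqref{eq:PDE}. Conversely, \eqref{eq:PDE} implies $R_S\nu=0$ and $\la\nu,Q-S\ra\leq0$ a.e.\ for all $Q\in\mc A_g$, and therefore $S\in\Sigma_g$.

\textit{The estimate.} By \eqref{eq:PDE}, $|\Delta S_j|\leq\alpha$, so $S$ is continuous. Fix $x_0\in\mc M$, let $B_r$ be the ball of radius $r$ about $x_0$, and put $r_0=\min\{\frac12\dist(x_0,\partial\mc M),\alpha^{-1/2}\}$. The Harnack inequality \cite[Thms.~8.17, 8.18]{GT} provides $C_1=C_1(d)$ with
\[
\sup_{B_r}S_j\leq C_1\big(\inf_{B_r}S_j+\alpha r^2\big),\qquad 0<r\leq r_0 .
\]
Let $r_j=\min\{r_0,(S_j(x_0)/(2C_1\alpha))^{1/2}\}$, and order the labels so that $r_1\geq\dots\geq r_c\geq r_{c+1}:=0$. Then
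\begin{equation}\label{eq:dich}
S_j>0\ \text{ in }B_{r_j},\qquad S_j\leq C\alpha r^2\ \text{ in }B_r\quad\text{for }r_j<r\leq r_0 .
\end{equation}
Take a radial mollifier $\eta\geq0$ supported in the unit ball, and define
\[
h_j(r)=D^2(S_j*\eta_r)(x_0),\qquad \mu(r)=\max_j\|h_j(r)\|,\qquad 0<r\leq r_0 .
\]
The function $\mu$ is continuous, $\mu(r_0)\leq Cr_0^{-2}$, and $\sum_jh_j=0$. By \eqref{eq:dich}, $\|h_j(r)\|\leq C\alpha$ for $r>r_j$. In particular, $\mu\leq C\alpha$ on $(r_1,r_0]$.

Now let $r_{k+1}<r\leq r_k$ with $k\geq1$, and let $j,l\leq k$. By \eqref{eq:PDE} and \eqref{eq:dich}, $u=S_j-S_l$ solves $\Delta u+\alpha u=0$ in $B_{r_k}$, and so do its derivatives. The mean value property of this equation gives
\[
h_j(r)-h_l(r)=m(r)D^2u(x_0),\qquad m(r)=\int\cos(\sqrt\alpha\,ry_1)\,\eta(y)\,dy\in[\tfrac12,1].
\]
The same holds at $r_k$, so $\|h_j(r)-h_l(r)\|\leq4\mu(r_k)$. From $kh_j=\sum_{l\leq k}(h_j-h_l)-\sum_{l>k}h_l$ we conclude that
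\[
\mu(r)\leq4\mu(r_k)+cC\alpha,\qquad r_{k+1}<r\leq r_k .
\]
Induction over these at most $c$ intervals bounds $\mu$ by $C(c,d)(\alpha+r_0^{-2})$ on $(0,r_0]$. Since $h_j(r)\to D^2S_j(x_0)$ as $r\to0$ for a.e.\ $x_0$, estimate \eqref{eq:C11} follows.

\textit{Optimality.} Let $\vartheta(t)=\frac12(1-\cos\sqrt\alpha t)$ on $[0,\pi/\sqrt\alpha]$, extended by the constants $0$ and $1$. The map $S(x)=\vartheta(x_1)e_1+(1-\vartheta(x_1))e_2$ solves \eqref{eq:PDE} and is not $C^2$ at $x_1=0$. On a small ball about the origin we have $\alpha<\lambda_1$, so $E_\alpha$ is strictly convex on $\mc A_S$ and $S$ is its minimizer.
\end{proof}

\subsection{Well-Posedness of the Flow}

The continuous-domain $S$-flow is the degenerate parabolic system
\begin{equation}\label{eq:Sflow}
\partial_tS=R_S(\Delta S+\alpha S),\qquad S|_{\partial\mc M}=g,\qquad S(0)=S_0 .
\end{equation}
As on graphs, the data take values in the open simplex. From now on we assume that
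\begin{equation}\label{eq:data}
g=\sigma(\gamma),\quad\gamma\in H^1(\mc M;T_0),\qquad S_0=\sigma(U_0),\quad U_0\in L^2(\mc M;T_0).
\end{equation}
In particular, $S_0$ may be discontinuous. We work with the counterpart of \eqref{eq:U}. A \textit{solution} is a function $U\in L^\infty_{\mathrm{loc}}([0,\infty);L^2(\mc M;T_0))$ with $\partial_tU\in L^2_{\mathrm{loc}}([0,\infty);\mc H')$ and $U(0)=U_0$, such that $S=\sigma(U)$ satisfies $S-g\in L^2_{\mathrm{loc}}([0,\infty);\mc H)$ and
\begin{equation}\label{eq:weak}
\la\partial_tU,h\ra=-\fa(S,h)\qquad\text{for all }h\in\mc H\text{ and a.e. }t .
\end{equation}
For symmetric $\Omega$, the metric \eqref{eq:flat} is given by $\Omega^{-1}$ in the variable $U$. This suggests measuring $U$ in $\mc H'$, as in Brezis' treatment of nonlinear diffusion \cite{Br}. The convexity argument for the chain rule below goes back to \cite{AL}.

\begin{theorem}\label{thm:wp}
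Under assumption \eqref{eq:data} there is a unique solution. Two solutions with the same boundary data satisfy
\begin{equation}\label{eq:stab}
\|U(t)-U'(t)\|_{-1}\leq e^{\alpha^2t/(4\lambda_1)}\|U_0-U_0'\|_{-1}.
\end{equation}
Moreover, $S$ solves the equation in \eqref{eq:Sflow} in the sense that
\begin{equation}\label{eq:Sweak}
\int_0^\infty\la S,\partial_t\zeta\ra_{\mc M}\,dt=\int_0^\infty\fa(S,R_S\zeta)\,dt\qquad\text{for all }\zeta\in C_c^\infty(\mc M\times(0,\infty);\R^c).
\end{equation}
\end{theorem}
\begin{proof}
\textit{Uniqueness.} Let $Z=U-U'$ and $P=S-S'$. Test the difference of the equations with $h=(-\Delta)^{-1}Z\in\mc H$. By \eqref{eq:coco},
\[
\frac12\frac{d}{dt}\|Z\|_{-1}^2=-\la P,Z\ra_{\mc M}+\alpha\la P,h\ra_{\mc M}
\leq-\|P\|_{\mc M}^2+\frac{\alpha}{\sqrt{\lambda_1}}\|P\|_{\mc M}\|Z\|_{-1}\leq\frac{\alpha^2}{4\lambda_1}\|Z\|_{-1}^2 .
\]
This gives \eqref{eq:stab}.

\textit{Existence.} Let $\mc H_m\subset\mc H$ be spanned by the first $m$ Dirichlet eigenfunctions with coefficients in $T_0$. The $L^2$ projection $P_m$ onto $\mc H_m$ is also orthogonal in $\mc H$. The map $U\mapsto\sigma(U)$ is continuous on $H^1$ and sends $\gamma+\mc H$ into $g+\mc H$. By Peano's theorem, there is locally in time a function $U^m=\gamma+h^m$ with $h^m(t)\in\mc H_m$ and $h^m(0)=P_m(U_0-\gamma)$ that satisfies \eqref{eq:weak} for all $h\in\mc H_m$, where $S^m=\sigma(U^m)$.

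Since $\partial_kS^m=R_{S^m}\partial_kU^m$ and $0\leq R_{S^m}\leq I$, we have $\la DS^m,DU^m\ra_{\mc M}\geq\|DS^m\|^2_{\mc M}$. Testing with $h^m$ therefore yields
\[
\frac{d}{dt}\|h^m\|_{\mc M}^2+\|DS^m\|_{\mc M}^2\leq\|D\gamma\|_{\mc M}^2+2\alpha|\mc M|^{1/2}\|h^m\|_{\mc M}.
\]
So $U^m$ exists globally. On every interval $(0,T)$, the sequences $U^m$, $S^m-g$ and $\partial_tU^m$ are bounded in $L^\infty(L^2)$, $L^2(\mc H)$ and $L^2(\mc H')$, respectively. The embedding $L^2\subset\mc H'$ is compact. Along a subsequence, we thus have $U^m\to U$ in $C([0,T];\mc H')$ and weakly-$*$ in $L^\infty(L^2)$, and $S^m-g\rightharpoonup S-g$ in $L^2(\mc H)$. The limits satisfy \eqref{eq:weak} and $U(0)=U_0$.

It remains to identify $S$. By the strong convergence in $\mc H'$, the integrals $\int_0^T\la U^m,S^m-g\ra_{\mc M}\,dt$ converge to $\int_0^T\la U,S-g\ra_{\mc M}\,dt$. We may therefore pass to the limit in the monotonicity inequality \eqref{eq:coco} and obtain
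\[
\int_0^T\la U-Z,S-\sigma(Z)\ra_{\mc M}\,dt\geq0\qquad\text{for all }Z\in L^2(\mc M\times(0,T);T_0).
\]
Taking $Z=U+\veps Z'$ and letting $\veps\to0$ from both sides gives $S=\sigma(U)$. By uniqueness, the solutions for different $T$ fit together.

\textit{The replicator form.} For $p=\sigma(u)$,
\[
d^2\sigma_j(u)[v,v]=p_j\big((v_j-\la p,v\ra)^2-\la v,R_pv\ra\big)\geq-\la v,R_pv\ra=-d^2\phi(u)[v,v].
\]
Hence both $\Psi=\phi$ and $\Psi=\phi+\sigma_j$ are convex on $T_0$. In both cases $\nabla\Psi(U)$ is a polynomial in $S$, so $\zeta\nabla\Psi(U)\in L^2(\mc H)$ for every scalar test function $\zeta\geq0$. By convexity,
\[
\Psi(U(t))-\Psi(U(t-\tau))\leq\la U(t)-U(t-\tau),\nabla\Psi(U(t))\ra .
\]
Multiply by $\zeta/\tau$, integrate, and let $\tau\to0$ from both sides. The difference quotients of $U$ converge in $L^2_{\mathrm{loc}}(\mc H')$, so
\[
-\int_0^\infty\!\!\int_{\mc M}\Psi(U)\,\partial_t\zeta\,dx\,dt=\int_0^\infty\la\partial_tU,\zeta\nabla\Psi(U)\ra\,dt .
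\]
By linearity this holds for all test functions. Subtract the two identities and use $\nabla\sigma_j(U)=R_Se_j$ and \eqref{eq:weak}. This proves \eqref{eq:Sweak}.
\end{proof}

\subsection{Long-Time Behavior}

The assignments are determined by the time averages of the $S$-flow:
\begin{equation}
W(t)=\sigma\big(t\,\overline S(t)\big),\qquad \overline S(t)=\frac1t\int_0^tS(\tau)\,d\tau .
\end{equation}
We show that these averages select solutions of the variational inequality. This is stronger than stationarity, since $R_S(\Delta S+\alpha S)=0$ does not control labels that are absent. The proof uses the relation between averaged replicator dynamics and best replies \cite{HSV}. The rate in (c) follows the entropy argument for Hessian gradient flows \cite{ABB}.

\begin{theorem}\label{thm:long}
Let $S=\sigma(U)$ be the solution of Theorem \ref{thm:wp}.
\begin{enumerate}[(a)]
\item Outside a null set of times, $t\mapsto E_\alpha(S(t))$ is nonincreasing.
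\item For every $\alpha>0$, each sequence $t_k\to\infty$ has a subsequence along which $\overline S(t_k)$ converges strongly in $H^1$ to an element of $\Sigma_g$.
\item If $\alpha<\lambda_1$, then $\Sigma_g$ consists of the unique minimizer $S_*$, and for a.e.\ $t>0$
\begin{equation}
\Big(1-\frac\alpha{\lambda_1}\Big)\|D(S(t)-S_*)\|_{\mc M}^2\leq E_\alpha(S(t))-E_\alpha(S_*)\leq\frac2t\int_{\mc M}\KL(S_*\|S_0)\,dx .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
(a): For $\tau>0$ let $S^\tau(t)=\frac1\tau\int_t^{t+\tau}S$, and write $\delta U=U(t+\tau)-U(t)$ and $\delta S=S(t+\tau)-S(t)$. Integrating \eqref{eq:weak} gives $\la\delta U,h\ra_{\mc M}=-\tau\fa(S^\tau,h)$. Since $\partial_tS^\tau=\delta S/\tau\in\mc H$, inequality \eqref{eq:coco} implies
\[
\frac{d}{dt}E_\alpha(S^\tau)=\frac2\tau\,\fa(S^\tau,\delta S)=-\frac2{\tau^2}\la\delta U,\delta S\ra_{\mc M}\leq0 .
\]
As $\tau\to0$, we have $S^\tau(t)\to S(t)$ in $H^1$ for a.e.\ $t$, which proves (a).

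(b): By (a), there is $K>0$ that bounds the $H^1$ norms of $S(t)$ and $\overline S(t)$ for a.e.\ $t\geq1$. Since $t\,\partial_t\overline S=S-\overline S$, the curve $\overline S$ is Lipschitz in $H^1$ as a function of $\log t\geq0$.

For $u\in T_0$, $p=\sigma(u)$ and $q\in\Delta_c$, we have $\la u,q-p\ra=\la\log p,q-p\ra\leq\log c$. Together with \eqref{eq:weak}, this shows for a.e.\ $t$ and all $Q\in\mc A_g$ that
\[
t\,\fa(\overline S,S-Q)=\la U-U_0,Q-S\ra_{\mc M}\leq C_0:=|\mc M|\log c+\sqrt2\,\|U_0\|_{L^1}.
\]
Define
\[
\Gamma(P)=\sup\{\fa(P,P-Q)\colon Q\in\mc A_g,\ \|Q\|_{H^1}\leq2K\}.
\]
This function is Lipschitz on bounded subsets of $H^1$, and $\Gamma(\overline S(t))\geq0$ for $t\geq1$. The preceding estimate gives
\[
t\frac{d}{dt}E_\alpha(\overline S)=2\fa(\overline S,S-\overline S)\leq-2\Gamma(\overline S)+\frac{2C_0}t .
\]
As $E_\alpha\geq-\alpha|\mc M|$ on $\mc A_g$, we obtain $\int_1^\infty\Gamma(\overline S(t))\,dt/t<\infty$. A nonnegative, integrable Lipschitz function on a half-line tends to zero. Hence $\Gamma(\overline S(t))\to0$.

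Choose a subsequence with $\overline S(t_k)\to S_*\in\mc A_g$, weakly in $H^1$ and strongly in $L^2$. Then $\|S_*\|_{H^1}\leq K$. The choice $Q=S_*$ gives $\limsup_k\fa(\overline S(t_k),\overline S(t_k)-S_*)\leq0$, so the convergence is strong in $H^1$ and $\Gamma(S_*)=0$. For any $Q\in\mc A_g$, the point $S_*+\veps(Q-S_*)$ is admissible in the definition of $\Gamma$ if $\veps>0$ is small. Therefore $S_*\in\Sigma_g$.

(c): On $\mc H$ we have $\fa(h,h)\geq(1-\alpha/\lambda_1)\|Dh\|^2_{\mc M}$. For $S_*\in\Sigma_g$ and $S\in\mc A_g$, it follows that
\[
2\fa(S,S-S_*)\geq E_\alpha(S)-E_\alpha(S_*)\geq\fa(S-S_*,S-S_*).
\]
This proves the uniqueness and the first inequality. The functional $\Phi(U)=\int_{\mc M}\KL(S_*\|\sigma(U))\,dx$ is nonnegative and convex, with gradient $\sigma(U)-S_*$. Setting $U(t)=U_0$ for $t<0$, we have
\[
\Phi(U(t))-\Phi(U(t-\tau))\leq\la U(t)-U(t-\tau),S(t)-S_*\ra_{\mc M}.
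\]
Integrate over $(0,T)$, divide by $\tau$ and let $\tau\downarrow0$. By \eqref{eq:weak},
\[
\frac12\int_0^T\big(E_\alpha(S)-E_\alpha(S_*)\big)\,dt\leq\int_0^T\fa(S,S-S_*)\,dt\leq\Phi(U_0).
\]
The second inequality now follows from (a).
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Whether the assignment flow has a potential is decided by its weights. For the Fisher-Rao metric, for data-independent metrics and for block diagonal metrics, we obtained necessary and sufficient conditions without any restriction on the weights or the number of labels. For unrestricted metrics, diagonalizability over $\R$ is the criterion when all self-weights are at least $1/2$, and this range is optimal. On continuous domains, the flow is well posed, and the limit points of its time averages are $C^{1,1}$ solutions of an explicit free boundary problem.

\vspace{0.25cm}
Three questions remain open.
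\begin{itemize}
\item For nonreversible weights with some $\omega_{ii}<1/2$ and unrestricted data-dependent metrics, our criterion (Theorem \ref{thm:any}(c)) involves a Lyapunov function and requires invertibility. We have no explicit test in this range. By Theorem \ref{thm:sharp}, such a test cannot depend on the similarity class of $\Omega$ alone.
\item For $\alpha\geq\lambda_1$, we have shown only that the time averages approach the set $\Sigma_g$. We do not know whether $S(t)$ always converges to a single element of it.
\item By Theorem \ref{thm:reg}, labels are separated by continuous transition layers for every finite $\alpha$. The regularity of the free boundaries in \eqref{eq:PDE} at junctions of several labels, and the behavior of the flow as $\alpha\to\infty$, are not treated here.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AL} H.~W.~Alt and S.~Luckhaus, \textit{Quasilinear elliptic-parabolic differential equations}, Math. Z. \textbf{183} (1983), 311--341.

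\bibitem{ABB} F.~Alvarez, J.~Bolte and O.~Brahic, \textit{Hessian Riemannian gradient flows in convex programming}, SIAM J. Control Optim. \textbf{43} (2004), 477--501.

\bibitem{APSS} F.~{\AA}str\"om, S.~Petra, B.~Schmitzer and C.~Schn\"orr, \textit{Image labeling by assignment}, J. Math. Imaging Vision \textbf{58} (2017), 211--238.

\bibitem{BCF} T.~B\'arta, R.~Chill and E.~Fa\v{s}angov\'a, \textit{Every ordinary differential equation with a strict Lyapunov function is a gradient system}, Monatsh. Math. \textbf{166} (2012), 57--72.

\bibitem{BGSS} L.~Blank, H.~Garcke, L.~Sarbu and V.~Styles, \textit{Nonlocal Allen-Cahn systems: analysis and a primal-dual active set method}, IMA J. Numer. Anal. \textbf{33} (2013), 1126--1155.

\bibitem{Br} H.~Brezis, \textit{Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations}, in: Contributions to Nonlinear Functional Analysis, Academic Press, 1971, 101--156.

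\bibitem{BS} H.~Brezis and G.~Stampacchia, \textit{Sur la r\'egularit\'e de la solution d'in\'equations elliptiques}, Bull. Soc. Math. France \textbf{96} (1968), 153--180.

\bibitem{BM} M.~Brooks and J.~Maas, \textit{Characterisation of gradient flows for a given functional}, arXiv:2209.11149.

\bibitem{CBPAS} J.~Cassel, B.~Boll, S.~Petra, P.~Albers and C.~Schn\"orr, \textit{Sigma flows for image and data labeling and learning structured prediction}, arXiv:2408.15946.

\bibitem{DS} P.~Diaconis and M.~Shahshahani, \textit{On nonlinear functions of linear combinations}, SIAM J. Sci. Statist. Comput. \textbf{5} (1984), 175--191.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \textit{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{HS} J.~Hofbauer and K.~Sigmund, \textit{Evolutionary Games and Population Dynamics}, Cambridge University Press, 1998.

\bibitem{HSV} J.~Hofbauer, S.~Sorin and Y.~Viossat, \textit{Time average replicator and best-reply dynamics}, Math. Oper. Res. \textbf{34} (2009), 263--269.

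\bibitem{SAS} F.~Savarino, P.~Albers and C.~Schn\"orr, \textit{On the geometric mechanics of assignment flows for metric data labeling}, Information Geometry (2023).

\bibitem{SS} F.~Savarino and C.~Schn\"orr, \textit{Continuous-domain assignment flows}, European J. Appl. Math. \textbf{32} (2021), 570--597. Statement numbers refer to arXiv:1910.07287.

\bibitem{SY} O.~Savin and H.~Yu, \textit{On the multiple membranes problem}, J. Funct. Anal. \textbf{277} (2019), 1581--1602.

\bibitem{SBS} D.~Sitenko, B.~Boll and C.~Schn\"orr, \textit{A nonlocal graph-PDE and higher-order geometric integration for image labeling}, arXiv:2205.03991.

\bibitem{ZZS} A.~Zern, A.~Zeilmann and C.~Schn\"orr, \textit{Assignment flows for data labeling on graphs: convergence and stability}, Information Geometry \textbf{5} (2022), 355--404.

\end{thebibliography}
\end{document}
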